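\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Cone}{\mathsf{Cone}}
\DeclareMathOperator{\ddim}{\mathsf{der.dim}}
\newcommand{\md}{\text{--}\mathsf{mod}}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lar}{\longrightarrow}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\kB}{\mathcal{B}} \newcommand{\kC}{\mathcal{C}}
\newcommand{\kE}{\mathcal{E}} \newcommand{\kF}{\mathcal{F}}
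\newcommand{\kG}{\mathcal{G}} \newcommand{\kI}{\mathcal{I}}
\newcommand{\kK}{\mathcal{K}} \newcommand{\kL}{\mathcal{L}}
\newcommand{\kM}{\mathcal{M}} \newcommand{\kN}{\mathcal{N}}
\newcommand{\kO}{\mathcal{O}} \newcommand{\kP}{\mathcal{P}}
\newcommand{\kT}{\mathcal{T}} \newcommand{\kU}{\mathcal{U}}
\newcommand{\kW}{\mathcal{W}} \newcommand{\kY}{\mathcal{Y}}
\newcommand{\kZ}{\mathcal{Z}}

\title[Rouquier dimension of skew--gentle algebras]{On the Rouquier dimension
of gentle and skew--gentle algebras: normalization and truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a direct proof of the theorem of Burban and Drozd that a
gentle or skew--gentle algebra has derived dimension at most one, with the same
generator. The proof consists of tensoring a projective resolution with the
normalization and truncating once. Starting from the same construction, we
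recover their result on tame projective curves and extend it to all projective
curves with nodes and cusps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gentle algebras go back to the work of Assem and Skowro\'nski \cite{AS} on
iterated tilted algebras, and skew--gentle algebras to the work of Gei\ss{} and
de la Pe\~na \cite{GdP} on clans. An algebra $A$ of either kind lies in a
hereditary algebra $H$ of finite representation type with the same radical $I$,
called its \emph{normalization}.

In \cite{Rouquier}, Rouquier defined the dimension of a triangulated category by
counting the cones needed to build it from a single object. Burban and Drozd
proved in \cite[Theorem 3.4]{BD} that this dimension is \emph{at most one} for
$D^b(A\md)$. More precisely, let $Z$ be the direct sum of the indecomposable
$H$--modules. Then every object of $D^b(A\md)$ is an extension of two direct
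sums of shifts of direct summands of the $A$--module $Z$. Their proof passes to
the auxiliary algebra
$B=\left(\begin{smallmatrix}A&H\\ I&H\end{smallmatrix}\right)$, obtains a
semi--orthogonal decomposition of $D^b(B\md)$ from a recollement, and returns to
$A$ by a localization functor. Drozd extended this method to Backstr\"om rings
in \cite{Drozd}.

With the help of the tilting theory of \cite{Tilting}, Burban and Drozd deduced
that tame projective curves have Rouquier dimension one. For cycles of projective
lines, other proofs were found by Bai and C\^ot\'e \cite{BC}, using symplectic
geometry, and by Hanlon and Hicks \cite{HH}, using generation of the diagonal.
For a general projective curve with nodes and cusps, the best upper bound that we
know of in the literature is two; see \cite[Corollary 7.2]{BDG} and \cite{LO}.

Our main goal is a proof of the theorem of Burban and Drozd which needs no
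auxiliary algebra; see Theorem \ref{T:main}. If $P$ is a complex of projective
$A$--modules, then $(H\otimes_A P)/P$ is annihilated by $I$. This remains true
when both complexes are cut off on the left \emph{by a kernel}. The resulting
short exact sequence of bounded complexes is already the required triangle.

The ingredients have the following history. The embedding
$P\subseteq H\otimes_A P$ underlies the categories of triples of \cite{Nodal} and
\cite[Section 4]{BD}, where it serves to classify complexes. The passage between
$A$--modules and $H$--modules by means of kernels is familiar from the works of
Erdmann, Holm, Iyama and Schr\"oer \cite{EHIS} and of Xi \cite{Xi} on
representation and finitistic dimensions. Closest to our argument is that of Lank
and Olander \cite[Theorem 3.7]{LO}. For a modification of schemes $\pi$, they
tensor the map $\kO\to R\pi_*\kO$ with a \emph{perfect} complex. They then reach
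arbitrary bounded complexes, as direct summands, through an approximation theorem
\cite[Theorem 1.1]{LO}. Applied to $A\subseteq H$, their method would also bound
the dimension by one. The truncation used here makes the approximation theorem
unnecessary, and gives a triangle for the given complex itself, as asserted in
\cite{BD}.

In Section \ref{S:curves}, we apply the same construction to a projective curve
$X$ with nodes and cusps, and obtain the following results.
\begin{itemize}
\item If all components of $X$ are rational, then $D^b(\Coh X)$ is generated with
one cone by an explicit sheaf; see Theorem \ref{T:rational}. This covers the
singular tame curves without any tilting theory.
\item In combination with Orlov's method for smooth curves \cite{Orlov}, it
follows that $D^b(\Coh X)$ has dimension one for components of arbitrary genus;
see Theorem \ref{T:curves}.
\end{itemize}
The classification of indecomposable complexes given in \cite{BD} is independent
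of these questions and is not discussed here.

\section{Generalities on skew--gentle algebras and derived dimension}

\noindent
We fix an algebraically closed field $\kk$. Algebras and modules are finite
dimensional over $\kk$, and modules are left modules. We use the matrix
description of skew--gentle algebras from \cite[Definition 2.3]{BD}; see
\cite[Remark 2.10]{BD} for its relation to quivers.

\begin{definition}\label{D:skewgentle}
Let $m_1,\dots,m_t\ge 2$ be integers and $\simeq$ be a symmetric relation on the
set $\{(i,j)\mid 1\le i\le t,\ 1\le j\le m_i\}$, under which each element is
related to at most one element.
\begin{itemize}
\item Let $H_i$ be the algebra of block lower triangular matrices with $m_i$
diagonal blocks, where the $j$--th block has size two if $(i,j)\simeq(i,j)$ and
size one otherwise. Put $H:=H_1\times\dots\times H_t$.
\item Let $A\subseteq H$ consist of those elements whose diagonal blocks of size
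two are diagonal matrices, and whose diagonal blocks with related indices are
equal.
\end{itemize}
Then $A$ is called a \emph{skew--gentle} algebra with \emph{normalization} $H$.
It is \emph{gentle} if all blocks have size one.
\end{definition}

\noindent
Let $I\subset H$ be the two--sided ideal of elements with zero diagonal blocks.
We need only the following facts, which can be read off from the definition.
\begin{itemize}
\item We have $IH=I\subseteq A$, and $A/I$ is a product of copies of $\kk$.
\item Each $H_i$ is Morita equivalent to the path algebra of the quiver
$1\to 2\to\dots\to m_i$. Hence $H$ is hereditary and has a \emph{representation
generator}, i.e.~a module $Z$ such that $H\md=\add(Z)$.
\end{itemize}

\begin{definition}[see \cite{Rouquier}]
Let $Z$ be an object of a Krull--Schmidt triangulated category $\mathfrak D$. We
write $\langle Z\rangle_1$ for the class of finite direct sums of shifts of
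direct summands of $Z$. Next, $\langle Z\rangle_{n+1}$ consists of the direct
summands of objects $X$ admitting an exact triangle
$X_1\to X\to X_2\to X_1[1]$ with $X_1\in\langle Z\rangle_1$ and
$X_2\in\langle Z\rangle_n$. The \emph{Rouquier dimension} of $\mathfrak D$ is the
least $n$ such that $\mathfrak D=\langle Z\rangle_{n+1}$ for some $Z$. For the
bounded derived category of an algebra or of a projective curve, it is denoted by
$\ddim$.
\end{definition}

\noindent
In particular, the dimension is positive as soon as there are infinitely many
indecomposable objects up to shift. We also recall a classical fact.

\begin{lemma}\label{L:split}
A bounded complex $C$ over a hereditary abelian category is isomorphic in the
derived category to $\bigoplus_i \sH^i(C)[-i]$.
\end{lemma}

\begin{proof}
Let $\sH^n(C)$ be the top non--zero cohomology. By induction, the statement holds
for $\tau_{<n}C$. So the connecting map $\sH^n(C)[-n]\to(\tau_{<n}C)[1]$ has its
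components in the groups $\Ext^{n-i+1}\bigl(\sH^n(C),\sH^i(C)\bigr)$ with $i<n$,
which are zero.
\end{proof}

\section{Rouquier dimension of skew--gentle algebras}

\begin{theorem}[Burban--Drozd]\label{T:main}
Let $A$ be a skew--gentle algebra and $Z$ be a representation generator of its
normalization $H$, regarded as an $A$--module. Then every object $X$ of
$D^b(A\md)$ fits into an exact triangle
$$
X_1\lar X\lar X_2\lar X_1[1]\qquad\text{with}\quad X_1,X_2\in\langle Z\rangle_1 .
$$
Consequently, $D^b(A\md)=\langle Z\rangle_2$ and $\ddim(A)\le 1$.
\end{theorem}

\begin{proof}
Represent $X$ by a right bounded complex $P$ of projective $A$--modules and put
$Q:=H\otimes_A P$. Since the terms of $P$ are flat and $IH\subseteq A$, we have
$IQ\subseteq P\subseteq Q$. Choose $n$ such that $\sH^i(P)=0$ for all $i\le n$,
and for any complex $C$ put
\begin{equation}\label{E:cut}
\st C:=\bigl(\dots\lar 0\lar\Ker(d^n_C)\hookrightarrow C^n\lar C^{n+1}\lar\dots\bigr).
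\end{equation}
Then $d_P^{n-1}$ and the identity maps define a quasi--isomorphism $P\to\st P$,
whereas $\st Q$ is a bounded complex of $H$--modules. As
$\Ker(d^n_P)=P^n\cap\Ker(d^n_Q)$, we still have
\begin{equation}\label{E:sandwich}
I\cdot\st Q\subseteq\st P\subseteq\st Q .
\end{equation}
Thus $W:=\st Q/\st P$ is a bounded complex of $A/I$--modules, and we get an exact
triangle
\begin{equation}\label{E:triangle}
W[-1]\lar X\lar\st Q\lar W .
\end{equation}
By Lemma \ref{L:split}, applied over $H$ and over $A/I$, the complex $\st Q$ is a
direct sum of shifts of $H$--modules and $W$ is a direct sum of shifts of simple
$A/I$--modules. Each of these simple modules is a direct summand of $H/I$, because
$A/I$ is semi--simple and $A/I\subseteq H/I$. Since all $H$--modules, including
$H/I$, lie in $\add(Z)$, both $\st Q$ and $W$ belong to $\langle Z\rangle_1$.
\end{proof}

\begin{corollary}
If $A$ is skew--gentle and $D^b(A\md)$ has infinitely many indecomposable objects
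up to shift, then $\ddim(A)=1$. \qed
\end{corollary}

\begin{example}
Let $A=\kk[\varepsilon]/(\varepsilon^2)$, so that $H$ is the algebra of lower
triangular matrices of size two. As a right $A$--module, $H\cong A\oplus\kk$.
Hence for $X=\kk$, the complex $Q$ has non--zero cohomology in every degree
$i\le 0$. So the truncation is needed, and $\st Q$ need not be quasi--isomorphic
to $Q$. The proof uses only the inclusions (\ref{E:sandwich}).
\end{example}

\begin{remark}
The construction of (\ref{E:triangle}) works, with $I=\mathsf{rad}(A)$, for any
extension of algebras $A\subseteq H$ such that $H/A$ is a semi--simple left
$A$--module. It shows that $\ddim(A)\le\ddim(H)+1$. For algebras with a common
radical, this inequality is due to Drozd \cite[Corollary 4.2]{Drozd}. If the
radicals coincide and $D^b(H\md)=\langle Z\rangle_1$ for some complex $Z$, then
the same proof gives $D^b(A\md)=\langle Z\rangle_2$, as in \cite[Remark 3.8]{BD}.
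\end{remark}

\section{Applications to singular projective curves}\label{S:curves}

\noindent
In this section, $X$ is a reduced projective curve, $\nu:\widetilde X\to X$ its
normalization, $S$ its reduced singular locus and $\kI$ the ideal sheaf of $S$.
We assume that
\begin{equation}\label{E:conductor}
\kI=\nu_*\kO_{\widetilde X}(-D)\quad\text{for an effective divisor $D$ on }\widetilde X .
\end{equation}
This holds if all singularities are nodes or ordinary cusps: a node contributes
its two preimages to $D$, and a cusp contributes twice its preimage.

For $\kY\in D^b(\Coh\widetilde X)$, let $\iota:\kY(-D)\to\kY$ be the natural map.
For a coherent sheaf $\kG$ on $\widetilde X$, we write $\kI\kG$ for the image of
$\iota$ and $\overline\kG$ for its cokernel. Note that
$\nu_*\overline\kG\in\add(\kO_S)$.

\subsection{Normalization and exact triangles}
We say that a morphism $\kU\to\kY$ in $D^b(\Coh\widetilde X)$ \emph{vanishes
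along} $D$ if it factors through $\iota$. This property is preserved by shifts,
direct sums and isomorphisms. For a vector bundle $\kE$ and a coherent sheaf
$\kG$, it holds for
\begin{itemize}
\item any morphism $\kE\to\kG$ with image in $\kI\kG$;
\item any morphism $\kE[-1]\to\kG$.
\end{itemize}
Indeed, the kernel and cokernel of $\kG(-D)\to\kG$ are torsion sheaves, whereas
the functor $\Ext^1(\kE,-)$ is right exact and vanishes on torsion sheaves.

\begin{proposition}\label{P:gluing}
For any $\kF\in D^b(\Coh X)$ there exist $\kY\in D^b(\Coh\widetilde X)$,
$\kW\in\langle\kO_S\rangle_1$ and a morphism $\kF\to\nu_*\kY$ with the following
property. If $u:\kU\to\kY$ vanishes along $D$ and $\kC:=\Cone(u)$, then the
composition $f:\kF\to\nu_*\kY\to\nu_*\kC$ fits into an exact triangle
\begin{equation}\label{E:gluing}
\nu_*\kU\oplus\kW[-1]\lar\kF\stackrel{f}\lar\nu_*\kC\lar\nu_*\kU[1]\oplus\kW .
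\end{equation}
\end{proposition}

\begin{proof}
Represent $\kF$ by a right bounded complex of vector bundles $\kP$, which is
exact in degrees $\le n$. Put $\kY:=\st(\nu^*\kP)$, with $\st$ as in
(\ref{E:cut}). Since $\nu_*$ is exact,
$\nu_*\kY=\st(\nu_*\kO_{\widetilde X}\otimes\kP)$. Just as in
(\ref{E:sandwich}), we get $\kI\cdot\nu_*\kY\subseteq\st\kP\subseteq\nu_*\kY$.
Hence $\kW:=\nu_*\kY/\st\kP$ belongs to $\langle\kO_S\rangle_1$, and in the exact
triangle
$$
\kF\lar\nu_*\kY\stackrel{p}\lar\kW\lar\kF[1]
$$
we have $p\circ\nu_*(\iota)=0$. The octahedral axiom for the composition $f$
gives an exact triangle $\kW[-1]\to\Cone(f)[-1]\to\nu_*\kU\to\kW$, whose last map
is $\pm\, p\circ\nu_*(u)=0$. So this triangle splits.
\end{proof}

\noindent
By Lemma \ref{L:split}, the complex $\kY$ is a direct sum of shifts of
indecomposable sheaves. Therefore, $u$ may be chosen for one such sheaf at a time.

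\subsection{Rouquier dimension of rational curves}
On a component $\PP^1$ of $\widetilde X$ on which $D$ has degree $d$, we put
\begin{equation}\label{E:T0}
\kT:=\kO\oplus\kO(1)\oplus\dots\oplus\kO(e),\quad\text{where}\quad e:=\max\{1,d-1\}.
\end{equation}

\begin{lemma}\label{L:line}
For any indecomposable coherent sheaf $\kG$ on this component, there is a
morphism $u:\kU\to\kG$ vanishing along $D$ such that $\kU\in\langle\kT\rangle_1$
and $\Cone(u)\in\langle\kT\oplus\overline\kG\rangle_1$.
\end{lemma}

\begin{proof}
If $\kG=\kO(m)$ with $0\le m\le e$, take $\kU=0$. If $\kG=\kO(-m)$ with $m>0$,
let $u:\kO(1)^{m}[-1]\to\kG$ be the connecting map of the standard exact sequence
$$
0\lar\kO(-m)\lar\kO^{m+1}\lar\kO(1)^{m}\lar 0 .
$$
In the remaining cases, $\kI\kG$ is a torsion sheaf or a line bundle of
non--negative degree. So it has a resolution $0\to\kK\to\kU\to\kI\kG\to 0$ with
$\kK,\kU\in\add\bigl(\kO\oplus\kO(1)\bigr)$. Explicitly, $(\kK,\kU)$ is $(0,\kO)$
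for the sheaf $\kO$, it is $\bigl(\kO^{m-1},\kO(1)^m\bigr)$ for $\kO(m)$ with
$m\ge1$, and it is $\bigl(\kO^{m},\kO(1)^m\bigr)$ for a torsion sheaf of length
$m$. By Lemma \ref{L:split}, the induced map $u:\kU\to\kG$ has cone
$\kK[1]\oplus\overline\kG$.
\end{proof}

\begin{theorem}\label{T:rational}
Assume that $X$ satisfies (\ref{E:conductor}) and that all its components are
rational. Let $\kT$ be given on each component of $\widetilde X$ by (\ref{E:T0}),
and put $\kZ:=\kO_S\oplus\nu_*\kT$. Then every $\kF\in D^b(\Coh X)$ fits into an
exact triangle $\kF_1\to\kF\to\kF_2\to\kF_1[1]$ with
$\kF_1,\kF_2\in\langle\kZ\rangle_1$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{P:gluing}, taking for $u$ a direct sum of shifts of the
morphisms from Lemma \ref{L:line}.
\end{proof}

\begin{example}
The singular tame curves are the chains and cycles of projective lines. For them
$d\le 2$ on every component, so $\kT=\kO\oplus\kO(1)$. In particular, for the
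nodal cubic $E$ with singular point $s$, we recover the equality
$$
D^b(\Coh E)=\bigl\langle\kk_s\oplus\nu_*\kO_{\PP^1}\oplus\nu_*\kO_{\PP^1}(1)\bigr\rangle_2
$$
of \cite[Example 3.12]{BD}. The same formula holds for the cuspidal cubic.
\end{example}

\subsection{Rouquier dimension of curves of arbitrary genus}
Consider now a component of $\widetilde X$ of genus $g\ge1$, and a line bundle
$\kL$ on it of degree at least $8g$. We use the following results of Orlov
\cite[Lemma 7 and Main Lemma 8]{Orlov}.
\begin{itemize}
\item Any torsion sheaf is the cokernel of a morphism
$(\kL^{-1})^{\oplus a}\to\kO^{\oplus b}$.
\item Any vector bundle $\kE$ has a subbundle $\kE'$ which is such a cokernel,
and for which $\kE/\kE'$ is the kernel of a morphism
$\kL^{\oplus a'}\to(\kL^2)^{\oplus b'}$.
\end{itemize}
On this component, we put
\begin{equation}\label{E:T1}
\kT:=\kL^{-1}\oplus\kO\oplus\kL(D)\oplus\kL^2(D).
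\end{equation}
The next lemma adapts the proof of \cite[Theorem 6]{Orlov} so as to take $D$ into
account.

\begin{lemma}\label{L:genus}
For any indecomposable coherent sheaf $\kG$ on this component, there are a
subsheaf $\kG'\subseteq\kG$ and a morphism $u:\kU\to\kG$ vanishing along $D$ such
that $\kU\in\langle\kT\rangle_1$ and the map $\kG\to\Cone(u)$ factors through an
object of $\langle\kT\oplus\overline{\kG'}\rangle_1$.
\end{lemma}

\begin{proof}
If $\kG$ is torsion, put $\kG':=\kG$. If it is a vector bundle, take the above
subbundle $\kE'$ of $\kG(-D)$ and put $\kG':=\kE'(D)$. In both cases, we have
exact sequences
$$
\kT_1\lar\kT_0\stackrel{\phi}\lar\kI\kG'\lar0
\qquad\text{and}\qquad
0\lar\kG/\kG'\lar\kN\lar\kM
$$
with $\kT_0,\kT_1,\kN,\kM\in\add(\kT)$. Since $\Ext^2=0$, the restriction map
$\Ext^1(\kN,\kG')\to\Ext^1(\kG/\kG',\kG')$ is surjective. So there is a sheaf
$\kG_1\supseteq\kG$ with $\kG_1/\kG'\cong\kN$, for which $\kG_1/\kG$ is the image
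of $\kN$ in $\kM$. For the same reason, there is a sheaf $\kG_2\supseteq\kG_1$
with $\kG_2/\kG\cong\kM$. For $i=1,2$, let $\kC_i$ be the complex
$\kT_0\stackrel{\phi}\to\kG_i$, placed in degrees $-1$ and $0$. Then
$$
\kG\subseteq\kC_1\subseteq\kC_2\qquad\text{and}\qquad\kC_2/\kG\cong\kT_0[1]\oplus\kM .
$$
Thus $\kC_2$ is the cone of a morphism $u:\kT_0\oplus\kM[-1]\to\kG$ with first
component $\pm\phi$. Both components of $u$ vanish along $D$.

The sheaf $\kG_1/\kI\kG'$ is an extension of the vector bundle $\kN$ by the
torsion sheaf $\overline{\kG'}$, hence it splits. By Lemma \ref{L:split}, we get
$\kC_1\cong\Ker(\phi)[1]\oplus\overline{\kG'}\oplus\kN$. As $\kT_1\to\Ker(\phi)$
is surjective and $\Ext^2=0$, any morphism $\kG\to\Ker(\phi)[1]$ lifts to
$\kT_1[1]$. Hence $\kG\to\kC_1\to\kC_2$ factors through
$\kT_1[1]\oplus\overline{\kG'}\oplus\kN$.
\end{proof}

\begin{theorem}\label{T:curves}
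Let $X$ be a reduced projective curve satisfying (\ref{E:conductor}), for
instance one with only nodes and ordinary cusps. Then $\ddim(X)=1$. In
particular, this holds for all tame projective curves.
\end{theorem}

\begin{proof}
Define $\kT$ on each component of $\widetilde X$ by (\ref{E:T0}) or (\ref{E:T1}),
according to its genus, and put $\kZ:=\kO_S\oplus\nu_*\kT$. Given
$\kF\in D^b(\Coh X)$, apply Proposition \ref{P:gluing} to a direct sum of shifts
of the morphisms from Lemmas \ref{L:line} and \ref{L:genus}. Then
$\Cone(f)\in\langle\kZ\rangle_1$, and $f$ factors through a morphism
$c:\kB\to\nu_*\kC$ with $\kB\in\langle\kZ\rangle_1$. Consider the object
$$
\kF':=\Cone\bigl(\kF\oplus\kB\xrightarrow{(f\;c)}\nu_*\kC\bigr)[-1].
$$
The octahedral axiom for $\kF\to\kF\oplus\kB\to\nu_*\kC$ gives an exact triangle
$$
\Cone(f)[-1]\lar\kF'\lar\kB\lar\Cone(f).
$$
On the other hand, an automorphism of $\kF\oplus\kB$ transforms $(f\;c)$ into
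$(0\;c)$, so $\kF$ is a direct summand of $\kF'$. Therefore,
$D^b(\Coh X)=\langle\kZ\rangle_2$. The dimension is not zero, since the
skyscraper sheaves give infinitely many indecomposable objects up to shift.
\end{proof}

\end{document}
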